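\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hS}{\hat S}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Es}{E^\star}
\newcommand{\ls}{\ell^\star}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{The Graph Limit of Onsager--Machlup Minimizers for\\
Non-Gradient Drifts and Degenerate Path Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

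\begin{document}
\maketitle

\begin{abstract}
Minimizers of the Onsager--Machlup (OM) functional are used as most probable
transition paths of a diffusion. Du, Li, Li and Ren showed that, as the
transition time $T$ grows, these paths converge along subsequences to an extremal
of a geometric action. They assumed a gradient drift, finitely many nondegenerate
maxima of the path potential, unique minimizers, and an a priori bound on the
length of the minimizers. We remove these four hypotheses. To a general drift we
attach a circulation ratio $\kappa$, which vanishes for gradients. If $\kappa<1$
and the path potential is, for instance, real analytic and bounded away from its
maximum at infinity, we prove the length bound and show that every graph limit
minimizes the geometric action among the curves that meet the set of maxima. This
set may be degenerate, singular and of any dimension. The threshold is sharp: if
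$\kappa>1$, there is no graph limit. For gradient drifts we also find the term of
order $1/T$ in the minimal action, which selects among the possible limits. The
results apply to the Maier--Stein model with small noise, and examples show that
smoothness of the potential alone is not enough.
\end{abstract}

\section{Introduction}

Let $X_t\in\R^d$ solve the stochastic differential equation
\begin{equation}\label{eq:sde}
  \d X_t=b(X_t)\d t+\sqrt{2\epsilon}\d W_t ,
\end{equation}
where $W_t$ is a standard Brownian motion and $\epsilon>0$ is fixed. The
probability that $X$ stays in a thin tube around a path $\psi:[0,T]\to\R^d$ is
governed by the Onsager--Machlup (OM) functional \cite{OM,DB,IW}
\begin{equation}\label{eq:OM}
  S_T[\psi]=\int_0^T\Big(\frac12|\dot\psi-b(\psi)|^2
      +\epsilon\nabla\cdot b(\psi)\Big)\d t
  =\int_0^T\Big(\frac12|\dot\psi|^2-b(\psi)\cdot\dot\psi-U(\psi)\Big)\d t .
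\end{equation}
Here
\[
  U=-\epsilon\nabla\cdot b-\frac12|b|^2
\]
is the path potential of \cite{PS}. A minimizer $\psi_T$ of $S_T$ with
$\psi_T(0)=x_s$ and $\psi_T(T)=x_f$ is regarded as a most probable transition
path. Transitions between metastable states are slow, so one wants to know the
shape of $\psi_T$ for large $T$.

For $\epsilon=0$, \eqref{eq:OM} is the Freidlin--Wentzell (FW) functional. Its
minimization on the space of unparametrized curves is studied in \cite{HV,Hey},
and the passage from the OM to the FW functional as $\epsilon\to0$ is treated in
\cite{PST,LL}. For fixed $\epsilon>0$ the basic result is due to Du, Li, Li and
Ren \cite[Section 3.4]{DLLR}. They proved that the curves traced by $\psi_T$
converge along subsequences to a curve through a maximum point of $U$, that the
energy of $\psi_T$ tends to $\Es=\max U$, and that the limit, called the
\emph{graph limit}, is an extremal of
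\begin{equation}\label{eq:geo}
  \hS[\phi]=\int_0^1\Big(\sqrt{2\Es-2U(\phi)}\,|\phi'|
      -b(\phi)\cdot\phi'\Big)\d\alpha .
\end{equation}
Their hypotheses include the following: $b=-\nabla V$ with $V\in C^7$; the maxima
of $U$ are finitely many and nondegenerate; $\psi_T$ is unique for each $T$; and
the lengths of the $\psi_T$ are bounded independently of $T$. The last hypothesis
concerns the unknown minimizers and already contains the compactness of the
family. The second one is typically violated in the presence of a continuous
symmetry. The extremal property for non-gradient drifts is left open in
\cite[Section 7(i)]{DLLR}.

Two other lines of work are close to this problem. In weak KAM theory, the
large-time behaviour of the minimal action is described by the Ma\~n\'e critical
value and the Peierls barrier, and the barrier is the least action of a
connection through the Aubry set \cite{Fathi,CI}. Our constant $h$ below is this
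barrier, and its variational description is of the same kind. On closed manifolds
the convergence is exponential when the Aubry set consists of hyperbolic fixed
points \cite{ISM}. Chen and Zhu \cite{CZ} recently obtained the optimal rate
$1/T$ when hyperbolic periodic orbits are present, and a degenerate fixed point on
the circle is treated in \cite{WY}. These are results on the value of the action.

In the theory of phase transitions one studies geodesics of degenerate conformal
metrics, such as the one given by the first term of \eqref{eq:geo}
\cite{St,ZS,MS}. Bounds on their Euclidean length were proved by Sternberg
\cite{St} and by Cristoferi and Gravina \cite{CG}. Cristoferi, Deutsch and
Pignatelli \cite[Theorem 4.9 and Example 4.13]{CDP} obtained such a bound under
weak conditions on the potential and showed that it can fail without them; see
also \cite[Section 7]{DDFS}. These bounds concern symmetric metrics with point
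wells. They do not apply directly to $\psi_T$, which need not minimize the
geometric action at its own energy \cite[Section 4.2]{DLLR}. For wells that are
smooth manifolds and a potential depending on the distance to them, Lin, Pan and
Wang \cite{LPW} found an energy expansion containing the Dirichlet energy of a map
into the wells. This is the precedent for our term of order $1/T$. A planar
degenerate length with an area term, which resembles the second term of
\eqref{eq:geo}, is studied in \cite{ABCDS}.

The results of this paper are as follows. Let $\Lambda$ be the set of maximum
points of $U$, and let $\kappa$ be the best constant in the inequality
\[
  \oint b\cdot\mathrm{d}x\leqslant\kappa\oint\sqrt{2\Es-2U}\,|\mathrm{d}x|
\]
over closed curves. First, the length hypothesis alone implies, for any drift
$b\in C^3$, that graph limits exist and minimize $\hS$ among the curves meeting
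$\Lambda$. In particular they are extremals (Theorem \ref{thm:bounded} and
Proposition \ref{prop:extremal}). This answers the question of
\cite[Section 7(i)]{DLLR}. Secondly, and this is the main result, the length
hypothesis is \emph{true} when $\kappa<1$, under a condition on the sublevel sets
of $\Es-U$ (Theorem \ref{thm:main}). The condition holds for every real analytic
$U$ with $\limsup_{|x|\to\infty}U<\Es$, whatever the structure of $\Lambda$, and
also for nondegenerate maxima of a $C^2$ function with the same behaviour at
infinity. When $\kappa>1$, no sequence of minimizers with $T\to\infty$ converges
(Theorem \ref{thm:super}). Thirdly, under the hypotheses of the main result, if
$b$ is a gradient or $\Lambda$ is finite, then
\[
  S_T[\psi_T]=-\Es T+h+\frac{(\ls)^2}{2T}+o\Big(\frac1T\Big),\qquad
  E_T=\Es+\frac{(\ls)^2}{2T^2}+o\Big(\frac1{T^2}\Big)
\]
(Theorem \ref{thm:second}). Here $E_T$ is the energy of $\psi_T$, $h$ is the
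minimum of the limit problem, and $\ls$ is the least length that one of its
minimizers spends inside $\Lambda$. Every graph limit attains $\ls$, and the
tangent vectors converge strongly.

The proofs use neither linearization nor hyperbolicity. As in \cite{DDFS}, we
control the length of a curve piece by piece, by comparison with competitors. In
the analytic case the competitors come from \L ojasiewicz's estimate for gradient
lines \cite{Loj}. The main point is an inequality (Lemma \ref{lem:surgery}) that
bounds the weighted length near $\Lambda$ by the excess of action. It allows for
the non-gradient term, and it can be summed over dyadic levels of $\Es-U$ down to
the scale $T^{-2}$, below which the kinetic energy controls the length.

Section \ref{sec:setup} fixes the assumptions and the notation. Section
\ref{sec:limit} contains the length bound and the description of the graph limit.
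Section \ref{sec:threshold} treats the case $\kappa>1$ and the regime of small
noise. Examples are given in Section \ref{sec:examples} and open points in Section
\ref{sec:conclusion}. Two propositions that verify the assumptions are proved in
the appendices.

\section{Assumptions and preliminary setup}\label{sec:setup}

The end points $x_s,x_f$ are fixed, and the following is assumed throughout.

\begin{assumption}\label{as:basic}
$b\in C^3(\R^d;\R^d)$, and $U$ attains its supremum $\Es$.
\end{assumption}

We write
\[
  K=\Es-U\geqslant0,\qquad \Lambda=\{K=0\},\qquad
  \Omega=\nabla b-\nabla b^{\mathrm T},
\]
where $(\nabla b)_{ij}=\partial_jb_i$. Note that $K\in C^2$. A \emph{curve} is an
absolutely continuous map from a compact interval to $\R^d$. For a curve $\gamma$
and a Borel set $N\subset\R^d$, let
\[
  \len(\gamma;N)=\int\mathbf 1_N(\gamma)|\gamma'|,\qquad
  F[\gamma]=\int\sqrt{2K(\gamma)}\,|\gamma'|,\qquad
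  B[\gamma]=\int b(\gamma)\cdot\gamma',
\]
and $\len(\gamma)=\len(\gamma;\R^d)$. These quantities do not depend on the
parametrization, and $\hS=F-B$. For a path $\psi$ on $[0,T]$, let
\[
  J[\psi]=\int_0^T\Big(\frac12|\dot\psi|^2+K(\psi)\Big)\d t\geqslant F[\psi].
\]
We write $F[\psi;I]$ and $J[\psi;I]$ for the same integrals over a set $I$ of
parameters. The renormalized action is
\begin{equation}\label{eq:A}
  A_T[\psi]:=S_T[\psi]+\Es T=J[\psi]-B[\psi]
  =\hS[\psi]+\frac12\int_0^T\Big(|\dot\psi|-\sqrt{2K(\psi)}\Big)^2\d t .
\end{equation}
Its infimum over the paths from $x_s$ to $x_f$ is denoted by $a_T$. The limit
problem is
\[
  h=\inf_{\gamma\in\cC}\hS[\gamma],\qquad
  \cC=\{\text{curves from $x_s$ to $x_f$ that meet }\Lambda\}.
\]
We let $\cM\subset\cC$ be the set of its minimizers, which may be empty.

\begin{definition}
The \emph{circulation ratio} $\kappa\in[0,\infty]$ is the infimum of all
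$k\geqslant0$ such that $B[\gamma]\leqslant kF[\gamma]$ for every closed curve
$\gamma$.
\end{definition}

Thus $\kappa=0$ exactly when $b$ is a gradient. More generally,
\begin{equation}\label{eq:gauge}
  |b+\nabla u|\leqslant k\sqrt{2K}\ \text{ on $\R^d$ for some }u\in C^1
  \quad\Longrightarrow\quad\kappa\leqslant k .
\end{equation}
If $\kappa<\infty$ and $\gamma,\sigma$ have the same end points, then following
one of them forwards and the other backwards gives
\begin{equation}\label{eq:two}
  |B[\gamma]-B[\sigma]|\leqslant\kappa\big(F[\gamma]+F[\sigma]\big).
\end{equation}

The next assumption says that points of a low sublevel set of $K$ can be connected
cheaply. It is used only where it is mentioned.

\begin{assumption}\label{as:tame}
There are $\delta_0,D>0$, a nondecreasing function $g:(0,\delta_0]\to[0,\infty)$,
and disjoint compact sets $N_1,\dots,N_n$ with union $\{K\leqslant\delta_0\}$,
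such that the following hold.
\begin{enumerate}
\item If $0<\delta\leqslant\delta_0$ and $x,y\in N_i\cap\{K\leqslant\delta\}$,
there is a curve $\sigma$ from $x$ to $y$ that meets $\Lambda$ and satisfies
$\len(\sigma)\leqslant D$ and $F[\sigma]\leqslant g(\delta)$.
\item With $\delta_j=4^{-j}\delta_0$, we have
$\sum_{j\geqslant0}g(\delta_j)/\sqrt{\delta_j}<\infty$.
\end{enumerate}
\end{assumption}

We put $\omega_m=\sum_{j\geqslant m}g(\delta_j)/\sqrt{\delta_j}$. Then
$\omega_m\to0$ and, since $g$ is monotone,
\begin{equation}\label{eq:gsmall}
  g(\delta)=o(\sqrt\delta)\qquad\text{as }\delta\to0 .
\end{equation}

\begin{proposition}\label{prop:tame}
Suppose that $\limsup_{|x|\to\infty}U(x)<\Es$. Then Assumption \ref{as:tame}
holds in each of the following cases.
\begin{enumerate}
\item[(a)] $U$ is real analytic in a neighbourhood of $\Lambda$.
\item[(b)] $\Lambda$ is a finite disjoint union of compact connected $C^1$
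submanifolds $\Lambda_i$ (points are allowed), and near $\Lambda_i$ the function
$K$ lies between two positive multiples of $\dist(\cdot,\Lambda_i)^{m_i}$, for
some $m_i>0$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:tame}. Nondegenerate maxima fall under (b) with
$m_i=2$.

Continuous maps $\gamma_1,\gamma_2$ on compact intervals are compared in the
Fr\'echet distance
\[
  \rho(\gamma_1,\gamma_2)=\inf_{t_1,t_2}\ \max_{\alpha\in[0,1]}
  |\gamma_1(t_1(\alpha))-\gamma_2(t_2(\alpha))|,
\]
where $t_i$ runs over the continuous nondecreasing maps of $[0,1]$ onto the domain
of $\gamma_i$. The \emph{arclength form} of a curve is its reparametrization on
$[0,1]$ with constant speed. It is at Fr\'echet distance zero from the curve. The
following lemma is standard.

\begin{lemma}\label{lem:compact}
Let $\phi_k$ be the arclength forms of curves from $x_s$ to $x_f$ with uniformly
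bounded length. Then a subsequence converges uniformly. If $\phi_k\to\phi$
uniformly, then $\phi$ is Lipschitz, $\phi_k'\rightharpoonup\phi'$ in $L^2$, and
\[
  B[\phi_k]\to B[\phi],\qquad F[\phi]\leqslant\liminf_k F[\phi_k].
\]
If moreover $\min K(\phi_k)\to0$, then $\phi\in\cC$.
\end{lemma}

\begin{proof}
The $\phi_k$ are uniformly Lipschitz. This gives the subsequence and the weak
convergence. The functions $b(\phi_k)$ and $\sqrt{2K(\phi_k)}$ converge uniformly,
and $v\mapsto\int\sqrt{2K(\phi)}\,|v|$ is convex and continuous on $L^2$. This
gives the statements on $B$ and $F$. Finally, $\min K(\phi)=\lim\min K(\phi_k)$.
\end{proof}

\section{Graph limit of the OM minimizers}\label{sec:limit}

We first relate paths with a prescribed time to curves in $\cC$ and identify the
limit of any sequence of minimizers of bounded length. We then prove the length
bound, and finally determine which limits are selected.

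\subsection{Minimizers for a fixed time}

Suppose that $\kappa<1$. Applying \eqref{eq:two} with $\sigma$ the segment from
$x_s$ to $x_f$, we find a constant $C_0$ such that
\begin{equation}\label{eq:coercive}
  \hS[\gamma]\geqslant(1-\kappa)F[\gamma]-C_0,\qquad
  A_T[\psi]\geqslant(1-\kappa)J[\psi]-C_0
\end{equation}
for all curves and paths from $x_s$ to $x_f$. In particular $h$ is finite.

\begin{lemma}\label{lem:fixed}
If $\kappa<1$, then $S_T$ has a minimizer for every $T>0$. For any value of
$\kappa$, a minimizer $\psi$ is of class $C^2$ and solves
$\ddot\psi=\nabla K(\psi)+\Omega(\psi)\dot\psi$. Its energy
$E=\frac12|\dot\psi|^2+U(\psi)$ is constant, and
\begin{equation}\label{eq:energy}
  -\min_tK(\psi(t))\leqslant E-\Es\leqslant\frac{\len(\psi)^2}{2T^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:coercive}, a minimizing sequence is bounded in $H^1(0,T)$. Under weak
convergence in $H^1$, $J$ is lower semicontinuous and $B$ is continuous, so a
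minimizer exists. The weak Euler--Lagrange equation is the stated equation. It
gives $\psi\in H^2$ and then $\psi\in C^2$. The energy is constant because
$\Omega$ is skew. To get \eqref{eq:energy}, evaluate
$E-\Es=\frac12|\dot\psi|^2-K(\psi)$ at a time where $K(\psi)$ is smallest, and at
a time where $|\dot\psi|$ is smallest.
\end{proof}

\begin{lemma}\label{lem:upper}
For every $\gamma\in\cC$,
\[
  a_T\leqslant\hS[\gamma]+\frac{\len(\gamma)^2}{2T}\quad\text{for all }T>0,
  \qquad
  \limsup_{T\to\infty}T\big(a_T-\hS[\gamma]\big)
  \leqslant\frac12\len(\gamma;\Lambda)^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is not constant. Let $s$ be its arclength. For $c>0$,
run through $\gamma$ with speed $\sqrt{2K}+c$. This takes the time
\[
  t_c=\int_\gamma\frac{\mathrm{d}s}{\sqrt{2K}+c},
\]
and by \eqref{eq:A} the renormalized action of the resulting path is
$\hS[\gamma]+\frac12c^2t_c$. We have $ct_c\leqslant\len(\gamma)$, and
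$ct_c\to\len(\gamma;\Lambda)$ as $c\to0$ by dominated convergence.

Let $\lambda>0$ and $c=\lambda/T$, and suppose that $ct_c\leqslant\lambda$. Then
$t_c\leqslant T$. The remaining time can be spent at rest at a point of $\gamma$
in $\Lambda$, at no cost. Hence $a_T\leqslant\hS[\gamma]+\lambda^2/(2T)$. This
applies to $\lambda=\len(\gamma)$ for all $T$, and to any
$\lambda>\len(\gamma;\Lambda)$ for large $T$.
\end{proof}

\subsection{Limits of minimizers of bounded length}

This subsection uses only Assumption \ref{as:basic}.

\begin{theorem}\label{thm:bounded}
Let $T_k\to\infty$, and let $\psi_k$ be minimizers of $S_{T_k}$ with
$\sup_k\len(\psi_k)<\infty$. Let $E_k$ be their energies and $\phi_k$ their
arclength forms. Then $\kappa\leqslant1$ and $E_k\to\Es$. A subsequence of
$(\phi_k)$ converges uniformly. Every uniform limit of a subsequence belongs to
$\cM$, and both $\hS[\phi_k]$ and $a_{T_k}$ tend to $h$.
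\end{theorem}

\begin{proof}
The paths lie in a fixed ball and have bounded length, so $B[\psi_k]$ is bounded.
By Lemma \ref{lem:upper}, $\limsup a_{T_k}\leqslant h<+\infty$. Hence $J[\psi_k]$
is bounded and $\min K(\psi_k)=O(1/T_k)$. Now \eqref{eq:energy} gives
$E_k\to\Es$. By Lemma \ref{lem:compact}, every subsequence has a further
subsequence along which $\phi_k\to\phi$ uniformly, and any such $\phi$ is in
$\cC$. Along it,
\[
  h\leqslant\hS[\phi]\leqslant\liminf\hS[\phi_k]
  \leqslant\limsup a_{T_k}\leqslant h,
\]
where we used $\hS[\phi_k]\leqslant a_{T_k}$ from \eqref{eq:A}. So $\phi\in\cM$,
$h$ is finite, and $\hS[\phi_k]$ and $a_{T_k}$ tend to $h$.

If $\kappa>1$, some closed curve has $\hS<0$. A curve in $\cC$ may visit it and go
round it any number of times, which gives $h=-\infty$. Therefore
$\kappa\leqslant1$.
\end{proof}

A nonconstant curve $\phi$ in arclength form is called an \emph{extremal} of $\hS$
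if
\begin{equation}\label{eq:EL}
  \int_{\{\phi\notin\Lambda\}}\bigg(\sqrt{2K(\phi)}\,\frac{\phi'}{|\phi'|}\cdot\Phi'
  -\frac{|\phi'|\,\nabla U(\phi)\cdot\Phi}{\sqrt{2K(\phi)}}
  +\big(\Omega(\phi)\phi'\big)\cdot\Phi\bigg)\d\alpha=0
\end{equation}
for all $\Phi\in C_c^\infty((0,1);\R^d)$. The test functions need not vanish where
$\phi$ meets $\Lambda$. A curve has zero derivative almost everywhere on the
preimage of a point. So if $\Lambda$ is finite, the set $\{\phi\notin\Lambda\}$
has full measure and \eqref{eq:EL} is the weak Euler--Lagrange equation of
\cite{DLLR}.

\begin{proposition}\label{prop:extremal}
Let $\phi\in\cM$ be nonconstant and in arclength form. Then $\phi$ is an extremal
of $\hS$, and it is of class $C^2$ on $\{\alpha\in(0,1):\phi(\alpha)\notin\Lambda\}$.
If $\phi(\alpha_c)\in\Lambda$, the travel time
$\int|\phi'|(2K(\phi))^{-1/2}\d\alpha$ is infinite on every neighbourhood of
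$\alpha_c$.
\end{proposition}

\begin{proof}
On a bounded set, Taylor's formula gives
$0\leqslant K(x-s\nabla K(x))\leqslant K(x)-\frac s2|\nabla K(x)|^2$ for some
fixed small $s>0$. Hence
\begin{equation}\label{eq:glaeser}
  |\nabla K|\leqslant C\sqrt K\quad\text{on bounded sets},
\end{equation}
and $\sqrt K$ is locally Lipschitz. In particular
$\sqrt{K(\phi(\alpha))}\leqslant C|\alpha-\alpha_c|$, which proves the last
assertion.

Let $L=|\phi'|>0$, and let $I$ be a component of the open set
$\{\alpha\in(0,1):\phi(\alpha)\notin\Lambda\}$. On $I$ put
\[
  p=\sqrt{2K(\phi)}\,\frac{\phi'}{L},\qquad
  f=\frac{L\,\nabla K(\phi)}{\sqrt{2K(\phi)}}+\Omega(\phi)\phi' .
\]
For $\Phi\in C_c^\infty(I;\R^d)$, the curve $\phi+s\Phi$ still belongs to $\cC$.
The function $s\mapsto\hS[\phi+s\Phi]$ is differentiable at $0$, because $L>0$ and
$K(\phi)>0$ on the support of $\Phi$. Its derivative is
$\int_I(p\cdot\Phi'+f\cdot\Phi)$, and it must vanish. Thus $p'=f$ on $I$ in the
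sense of distributions.

By \eqref{eq:glaeser}, $f$ is bounded, uniformly in $I$. So $p$ is Lipschitz on
$I$, with $|p|=\sqrt{2K(\phi)}>0$. It follows in turn that $\phi'=Lp/|p|$ is
continuous, that $f$ is continuous, and that $\phi\in C^2(I)$.

Now let $\Phi\in C_c^\infty((0,1);\R^d)$. At each end point of $I$, either $\Phi$
vanishes or $p$ tends to $0$. Integration by parts therefore gives
$\int_I(p\cdot\Phi'+f\cdot\Phi)=0$. The integrands are uniformly bounded, so we
may sum over all components $I$. This is \eqref{eq:EL}.
\end{proof}

\subsection{A uniform bound on the length}

In this subsection and the next, Assumption \ref{as:tame} holds and $\kappa<1$.
The letter $C$ denotes constants that depend only on $b,\epsilon,x_s,x_f$ and the
data in Assumption \ref{as:tame}.

Let $\gamma$ be a curve from $x_s$ to $x_f$, and let $\delta\in(0,\delta_0]$
satisfy $\min K(\gamma)\leqslant\delta$. Consider the compact set $Z$ of
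parameters at which $K(\gamma)\leqslant\delta$. Let $s_1=\min Z$, say
$\gamma(s_1)\in N_i$, and let $s_1'$ be the last point of $Z$ at which $\gamma$ is
in $N_i$. The part of $Z$ after $s_1'$ is compact, since the $N_j$ are compact and
disjoint. If it is not empty, repeat the construction with it. Each $N_j$ is used
at most once, so we obtain at most $n$ disjoint closed intervals $[s_l,s_l']$,
possibly reduced to points. Their union $I_\delta$ contains $Z$.

On each of these intervals, replace $\gamma$ by a curve given by Assumption
\ref{as:tame}(1). The result is a curve $\gamma^\delta\in\cC$ with
\begin{equation}\label{eq:lensurgery}
  \len(\gamma^\delta)\leqslant\len(\gamma;\{K>\delta\})+nD .
\end{equation}

\begin{lemma}\label{lem:surgery}
With this notation,
\begin{equation}\label{eq:surgery}
  h\leqslant\hS[\gamma^\delta]\leqslant
  \hS[\gamma]-(1-\kappa)F[\gamma;I_\delta]+2n\,g(\delta).
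\end{equation}
If $\gamma=\psi$ is a path on $[0,T]$, then also
\begin{equation}\label{eq:core}
  \max\Big\{(1-\kappa)J[\psi;I_\delta],\
  \frac{1-\kappa^2}{2}\int_{I_\delta}|\dot\psi|^2\d t\Big\}
  \leqslant A_T[\psi]-h+2n\,g(\delta).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde\gamma$ be one of the removed pieces and $\sigma$ its replacement. By
\eqref{eq:two},
\[
  \hS[\sigma]-\hS[\tilde\gamma]
  \leqslant(1+\kappa)F[\sigma]-(1-\kappa)F[\tilde\gamma]
  \leqslant2g(\delta)-(1-\kappa)F[\tilde\gamma].
\]
Summing over the pieces gives \eqref{eq:surgery}. By \eqref{eq:A},
$A_T[\psi]-\hS[\psi]\geqslant J[\psi;I_\delta]-F[\psi;I_\delta]$. Together with
\eqref{eq:surgery}, this gives
\[
  J[\psi;I_\delta]-\kappa F[\psi;I_\delta]\leqslant A_T[\psi]-h+2n\,g(\delta).
\]
The left side dominates both terms in \eqref{eq:core}, because $F\leqslant J$ and
\[
  \tfrac12v^2+K-\kappa v\sqrt{2K}
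  =\tfrac12(1-\kappa^2)v^2+\tfrac12\big(\sqrt{2K}-\kappa v\big)^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:shell}
Let $\gamma$ be a curve from $x_s$ to $x_f$ with $\hS[\gamma]\leqslant h+X$, where
$X\geqslant0$. Then, for all $\delta>0$ and $m\geqslant0$,
\[
  \len(\gamma;\{K>\delta_0\})\leqslant C(1+X),\qquad
  \len(\gamma;\{\delta<K\leqslant\delta_m\})
  \leqslant C\Big(\omega_m+\frac{X}{\sqrt\delta}\Big).
\]
\end{lemma}

\begin{proof}
The first length is at most $F[\gamma]/\sqrt{2\delta_0}$, and $F[\gamma]$ is
bounded by \eqref{eq:coercive}. Suppose that $\gamma$ meets the shell
$\{\delta_{j+1}<K\leqslant\delta_j\}$. The corresponding parameters lie in
$I_{\delta_j}$, so \eqref{eq:surgery} gives
\[
  \len(\gamma;\{\delta_{j+1}<K\leqslant\delta_j\})
  \leqslant\frac{F[\gamma;I_{\delta_j}]}{\sqrt{2\delta_{j+1}}}
  \leqslant\frac{\sqrt2}{1-\kappa}\cdot\frac{X+2n\,g(\delta_j)}{\sqrt{\delta_j}} .
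\]
Sum over the $j\geqslant m$ with $\delta_j>\delta$. Over these $j$ we have
$\sum\delta_j^{-1/2}\leqslant2\delta^{-1/2}$.
\end{proof}

\begin{proposition}\label{prop:length}
The set $\cM$ is not empty, and $a_T\leqslant h+C/T$ for all $T>0$. There are
constants $M,C_1,T_0>0$ such that every minimizer $\psi$ of $S_T$ satisfies
$\len(\psi)\leqslant M$. If $T\geqslant T_0$, then $\psi$ and its energy $E$ also
satisfy
\begin{equation}\label{eq:Tminus2}
  \min_tK(\psi(t))\leqslant\frac{C_1}{T^2},\qquad
  |E-\Es|\leqslant\frac{C_1}{T^2}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the limit problem.} Choose $\gamma_k\in\cC$ with
$\hS[\gamma_k]\leqslant h+1/k$. For large $k$, apply the construction above with
$\delta=k^{-2}$. By \eqref{eq:lensurgery} and Lemma \ref{lem:shell} with $X=1/k$,
the curves $\gamma_k^\delta\in\cC$ have uniformly bounded length. By
\eqref{eq:surgery} and \eqref{eq:gsmall}, $\hS[\gamma_k^\delta]\to h$. Lemma
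\ref{lem:compact} now yields an element of $\cM$. Applying Lemma \ref{lem:upper}
to it gives
\begin{equation}\label{eq:aT}
  a_T\leqslant h+\frac CT\qquad\text{for all }T>0 .
\end{equation}

\emph{Step 2: the length.} Let $\psi$ minimize $S_T$. By \eqref{eq:coercive} and
\eqref{eq:aT}, $J[\psi]\leqslant C(1+1/T)$. We can therefore fix
$T_0\geqslant\max\{1,\delta_0^{-1/2}\}$ such that
$\min K(\psi)\leqslant J[\psi]/T\leqslant\delta_0$ whenever $T\geqslant T_0$.

For $T\leqslant T_0$, the Cauchy--Schwarz inequality gives
$\len(\psi)^2\leqslant2TJ[\psi]\leqslant C$.

For $T\geqslant T_0$, take $\delta=T^{-2}$. Since
$\hS[\psi]\leqslant a_T\leqslant h+C/T$, Lemma \ref{lem:shell} gives
$\len(\psi;\{K>\delta\})\leqslant C$. If $\psi$ meets $\{K\leqslant\delta\}$, then
by \eqref{eq:core}, \eqref{eq:aT} and \eqref{eq:gsmall},
\[
  \len(\psi;\{K\leqslant\delta\})^2\leqslant T\int_{I_\delta}|\dot\psi|^2\d t
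  \leqslant CT\Big(\frac1T+g(T^{-2})\Big)\leqslant C .
\]
Thus $\len(\psi)\leqslant M$ in all cases.

\emph{Step 3: the energy.} Let $T\geqslant T_0$ and
$w=\min K(\psi)\leqslant\delta_0$. We may assume that $w>0$. With $\delta=w$,
\eqref{eq:surgery} and \eqref{eq:gsmall} give $\hS[\psi]\geqslant h-C\sqrt w$. By
\eqref{eq:A} and the Cauchy--Schwarz inequality,
\[
  \frac{\big(T\sqrt{2w}-M\big)_+^2}{2T}\leqslant a_T-\hS[\psi]
  \leqslant\frac CT+C\sqrt w .
\]
So $y=T\sqrt w$ satisfies $(\sqrt2\,y-M)_+^2\leqslant C(1+y)$, and hence
$y\leqslant C$. This is the first bound in \eqref{eq:Tminus2}. The second follows
from \eqref{eq:energy}.
\end{proof}

\subsection{The graph limit and its selection}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:basic} and \ref{as:tame} hold, and let $\kappa<1$. Then
$S_T$ has minimizers for every $T>0$. Let $\psi_T$ be any of them, with energy
$E_T$ and arclength form $\phi_T$.
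\begin{enumerate}
\item $\sup_{T>0}\len(\psi_T)<\infty$.
\item Every sequence $T_k\to\infty$ has a subsequence along which $\phi_{T_k}$
converges uniformly to a Lipschitz curve $\phi^\star$. In particular
$\rho(\psi_{T_k},\phi^\star)\to0$ along it.
\item Every such $\phi^\star$ meets $\Lambda$ and minimizes $\hS$ among all curves
from $x_s$ to $x_f$ that meet $\Lambda$. Unless it is constant, its arclength form
is an extremal of $\hS$.
\item As $T\to\infty$, $E_T=\Es+O(T^{-2})$ and $S_T[\psi_T]=-\Es T+h+O(T^{-1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence is Lemma \ref{lem:fixed}. Proposition \ref{prop:length} gives (1), the
estimate of $E_T$, and the upper bound on $a_T=S_T[\psi_T]+\Es T$. By
\eqref{eq:Tminus2}, for large $T$ we may use \eqref{eq:core} with
$\delta=C_1T^{-2}$. This gives $a_T-h\geqslant-2n\,g(C_1T^{-2})$, which completes
(4) in view of \eqref{eq:gsmall}. Statements (2) and (3) follow from (1), Theorem
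\ref{thm:bounded} and Proposition \ref{prop:extremal}.
\end{proof}

Motion inside $\Lambda$ contributes nothing to $F$. When $\Lambda$ has positive
dimension, $\cM$ can therefore be very large, and a further criterion is needed to
identify the limit. Define
\[
  \ls=\inf_{\gamma\in\cM}\len(\gamma;\Lambda).
\]
If $\Lambda$ is finite, then $\ls=0$.

\begin{theorem}\label{thm:second}
Under the hypotheses of Theorem \ref{thm:main},
\begin{equation}\label{eq:twosided}
  \frac{1-\kappa^2}{2}(\ls)^2\leqslant\liminf_{T\to\infty}T(a_T-h)
  \leqslant\limsup_{T\to\infty}T(a_T-h)\leqslant\frac12(\ls)^2 .
\end{equation}
Suppose in addition that $\kappa\ls=0$, as is the case when $b$ is a gradient or
$\Lambda$ is finite. Then the following hold.
\begin{enumerate}
\item $S_T[\psi_T]=-\Es T+h+\dfrac{(\ls)^2}{2T}+o(T^{-1})$ and
$E_T=\Es+\dfrac{(\ls)^2}{2T^2}+o(T^{-2})$.
\item If $T_k\to\infty$ and $\phi_{T_k}\to\phi^\star$ uniformly, then
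$\len(\phi^\star;\Lambda)=\ls$. Moreover $\phi^\star$ has constant speed, and
$\phi_{T_k}'\to\phi^{\star\prime}$ in $L^p(0,1)$ for every $p<\infty$.
\item If only one curve of $\cM$ in arclength form attains $\ls$, then the whole
family $\phi_T$ converges to it.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound in \eqref{eq:twosided} is Lemma \ref{lem:upper}, applied to the
elements of $\cM$. For the rest, it suffices by Theorem \ref{thm:main} to consider
a sequence $T_k\to\infty$ such that $\phi_k=\phi_{T_k}$ converges uniformly to
some $\phi\in\cM$ and the lengths $L_k=|\phi_k'|$ converge to some $L$. Write
$\psi_k=\psi_{T_k}$ and $E_k=E_{T_k}$, and put
\[
  Y=\{\alpha\in[0,1]:\phi(\alpha)\in\Lambda\},\qquad\lambda=L\,|Y| .
\]
Since $|\phi'|\leqslant L$,
\begin{equation}\label{eq:lambda}
  \lambda\geqslant\len(\phi;\Lambda)\geqslant\ls .
\end{equation}

\emph{Step 1: the lower bound.} Fix $R>M$ with $R^2\geqslant2C_1$. The constants
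$C$ below do not depend on $R$. For large $k$, let $I_k$ be the set $I_\delta$ of
$\psi_k$ with $\delta=R^2/T_k^2$. It is defined, by \eqref{eq:Tminus2}. Put
\[
  \ell_k=\int_{I_k}|\dot\psi_k|\d t,\qquad
  Q_k=\frac12\int_{I_k}|\dot\psi_k|^2\d t,\qquad J_k=J[\psi_k;I_k].
\]
For fixed $m$ and large $k$ we have $K(\phi_k)\leqslant\delta_m$ on $Y$. Lemma
\ref{lem:shell} with $X=C/T_k$ then gives
\[
  L_k|Y|\leqslant\len(\psi_k;\{K\leqslant\delta_m\})
  \leqslant\ell_k+C\Big(\omega_m+\frac1R\Big).
\]
Letting $k\to\infty$ and then $m\to\infty$, we get
$\liminf\ell_k\geqslant\lambda-C/R$. Since $T_kQ_k\geqslant\ell_k^2/2$,
\begin{equation}\label{eq:Qlower}
  \liminf_kT_kQ_k\geqslant\frac12\Big(\lambda-\frac CR\Big)_+^2 .
\end{equation}
By \eqref{eq:gsmall}, $T_k\,g(R^2/T_k^2)\to0$. Multiply \eqref{eq:core} by $T_k$,
use \eqref{eq:Qlower}, and let $R\to\infty$. The result is
\begin{equation}\label{eq:alower}
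  \liminf_kT_k(a_{T_k}-h)\geqslant\frac{1-\kappa^2}{2}\lambda^2 .
\end{equation}
With \eqref{eq:lambda}, this proves \eqref{eq:twosided}.

\emph{Step 2: selection and strong convergence.} From now on $\kappa\ls=0$. The
expansion of the action follows from \eqref{eq:twosided}. Comparing
\eqref{eq:alower} with the upper bound gives
$(1-\kappa^2)\lambda^2\leqslant(\ls)^2$. Both when $\kappa=0$ and when $\ls=0$,
this implies $\lambda\leqslant\ls$. So equality holds in \eqref{eq:lambda}. Hence
$\len(\phi;\Lambda)=\ls$, and $|\phi'|=L$ almost everywhere on $Y$.

By Theorem \ref{thm:bounded}, $\hS[\phi_k]\to\hS[\phi]$, and by Lemma
\ref{lem:compact}, $B[\phi_k]\to B[\phi]$. Therefore
\[
  \int_0^1\sqrt{2K(\phi)}\,|\phi'|\d\alpha=\lim_kF[\phi_k]
  =L\int_0^1\sqrt{2K(\phi)}\d\alpha ,
\]
so $|\phi'|=L$ almost everywhere off $Y$ as well. Thus $\phi_k'$ converges to
$\phi'$ weakly in $L^2$ and the norms converge. The convergence is then strong in
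$L^2$, and in every $L^p$ with $p<\infty$ by the uniform bound. This proves (2),
and (3) follows from (2) and Theorem \ref{thm:main}(2).

\emph{Step 3: the energy.} Fix $R$ as in Step 1. Outside $I_k$ we have
$K(\psi_k)>R^2/T_k^2$, so by \eqref{eq:Tminus2},
\[
  |\dot\psi_k|^2=2\big(K(\psi_k)+E_k-\Es\big)\geqslant R^2/T_k^2 .
\]
Since $\len(\psi_k)\leqslant M$, it follows that
$1-M/R\leqslant|I_k|/T_k\leqslant1$. Integrating
$E_k-\Es=\frac12|\dot\psi_k|^2-K(\psi_k)$ over $I_k$ gives
\[
  T_k^2(E_k-\Es)=\frac{T_k}{|I_k|}\cdot T_k(2Q_k-J_k).
\]
By \eqref{eq:core}, \eqref{eq:twosided} and $\kappa\ls=0$, we have
$\limsup T_kJ_k\leqslant\frac12(\ls)^2$. Also $Q_k\leqslant J_k$, and
\eqref{eq:Qlower} holds with $\lambda=\ls$. So every limit point of
$T_k(2Q_k-J_k)$ lies between
\[
  \Big(\ls-\frac CR\Big)_+^2-\frac12(\ls)^2\qquad\text{and}\qquad\frac12(\ls)^2 .
\]
Letting $R\to\infty$ yields $T_k^2(E_k-\Es)\to\frac12(\ls)^2$.
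\end{proof}

\begin{remark}
Theorem \ref{thm:second}(2) gives almost everywhere convergence of the tangent
vectors along a subsequence. For nondegenerate maxima and gradient drifts, this is
the statement proved in the appendix of \cite{DLLR} by means of a refined
Hartman--Grobman theorem.
\end{remark}

\section{The threshold and comparison with the Freidlin--Wentzell functional}
\label{sec:threshold}

If $\epsilon=0$ and $b$ has a zero, then $\sqrt{2K}=|b|$, so $\kappa\leqslant1$
automatically. The case $\kappa>1$ is therefore specific to the OM functional. We
show that it destroys the graph limit, and then give a condition on $b$ that
ensures $\kappa<1$ for small noise.

\subsection{Above the threshold}

\begin{theorem}\label{thm:super}
Let Assumption \ref{as:basic} hold, and let $\kappa>1$. There is $\eta>0$ such
that $\inf S_T\leqslant-(\Es+\eta)T$ for all large $T$. If $T_k\to\infty$ and
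$\psi_k$ minimizes $S_{T_k}$, then $\len(\psi_k)\to\infty$, and no subsequence of
$(\psi_k)$ converges in the Fr\'echet distance to a continuous map on a compact
interval.
\end{theorem}

\begin{proof}
Choose a closed curve $\sigma$ with $\hS[\sigma]<0$, and run through it with speed
$\sqrt{2K}+c$. As in Lemma \ref{lem:upper}, one turn takes a finite time $t_c$ and
has renormalized action at most $\hS[\sigma]+\frac c2\len(\sigma)$. Fix $c$ so
small that this is negative. Go from $x_s$ to $\sigma$ in unit time, make
$\lfloor(T-2)/t_c\rfloor$ turns, rest for a time less than $t_c$, and go to $x_f$
in unit time. This shows that $a_T\leqslant-\eta T$ for some $\eta>0$ and all large
$T$. The lengths tend to infinity by Theorem \ref{thm:bounded}.

Suppose that $\rho(\psi_k,\gamma)\to0$ along a subsequence, with $\gamma$
continuous. Let $C$ bound $|b|$ and $|\nabla b|$ on the $2$-neighbourhood of the
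image of $\gamma$, and let $0<r<1$. Divide the domain of $\gamma$ into $q=q(r)$
intervals on which its oscillation is less than $r$. For large $k$, this divides
$[0,T_k]$ into $q$ intervals, on the $j$-th of which $\psi_k$ stays within $2r$ of
a point $y_j$ of $\gamma$. Writing $b(\psi_k)=b(y_j)+(b(\psi_k)-b(y_j))$ on that
interval, we obtain
\[
  B[\psi_k]\leqslant4Cqr+2Cr\len(\psi_k).
\]
Therefore
\[
  a_{T_k}\geqslant\int_0^{T_k}\Big(\frac12|\dot\psi_k|^2-2Cr|\dot\psi_k|\Big)\d t
  -4Cqr\geqslant-2C^2r^2T_k-4Cqr .
\]
If $2C^2r^2<\eta$, this contradicts $a_{T_k}\leqslant-\eta T_k$ for large $k$.
\end{proof}

\begin{remark}
The Ma\~n\'e critical value is the least $E$ for which $S_T+ET$ is nonnegative on
all closed paths \cite{CI}. Constant paths show that it is at least $\Es$. By
\eqref{eq:A} and the first step of the last proof, it equals $\Es$ if and only if
$\kappa\leqslant1$. The possibility that it exceeds $\Es$ is familiar from
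magnetic Lagrangians.
\end{remark}

\subsection{Small noise}

\begin{proposition}\label{prop:small}
Let $b\in C^3$ have a finite, nonempty set of zeros, at each of which $\nabla b$
is invertible. Suppose that $\liminf_{|x|\to\infty}|b|>0$ and
$|\nabla\cdot b|\leqslant C(1+|b|^2)$, and that
\begin{equation}\label{eq:lyap}
  |b+\nabla V|\leqslant k|b|\quad\text{on }\R^d
\end{equation}
for some $V\in C^2$ and $k<1$. Then, for all sufficiently small $\epsilon>0$,
Assumptions \ref{as:basic} and \ref{as:tame} hold, $\Lambda$ is finite, and
$\kappa<1$. Hence all conclusions of Theorems \ref{thm:main} and \ref{thm:second}
hold, for all end points.
\end{proposition}

Condition \eqref{eq:lyap} makes $V$ a strict Lyapunov function for $\dot x=b(x)$.
The proposition is proved in Appendix \ref{app:small}.

\section{Examples}\label{sec:examples}

All examples are in the plane. We use polar coordinates $(r,\theta)$, and write
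$x^\perp$ for the rotation of $x$ by $\pi/2$ and $R_t$ for the rotation by the
angle $t$.

\subsection{The Maier--Stein model}

The drift $b(x,y)=(x-x^3-\beta xy^2,\,-(1+x^2)y)$ with $\beta>0$ was studied in
\cite{MaSt}. It is the non-gradient test case computed in
\cite[Section 6.3]{DLLR}. Its zeros $(0,0)$ and $(\pm1,0)$ are nondegenerate. We
have $|b_2|\geqslant|y|$, and $|b_1|\geqslant3|x|$ for $|x|\geqslant2$, so
$x^2+y^2\leqslant4+|b|^2$. As $\nabla\cdot b=-4x^2-\beta y^2$, the growth
conditions of Proposition \ref{prop:small} hold. The function
\[
  V=\frac{2}{1+\beta}\Big(\frac{x^4}{4}-\frac{x^2}{2}
    +\frac\beta2(1+x^2)y^2\Big)
\]
satisfies $\nabla V=-\frac{2}{1+\beta}(b_1,\beta b_2)$, and thus
$|b+\nabla V|=\frac{|\beta-1|}{\beta+1}|b|$. So for every $\beta>0$ and all
sufficiently small $\epsilon$, graph limits exist and are extremals of $\hS$.

\subsection{A circle of maxima}\label{sec:circle}

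Let $b=(1-r^2)x=-\nabla\frac14(r^2-1)^2$ and $\epsilon>0$. Then
$U=\epsilon(4r^2-2)-\frac12r^2(1-r^2)^2$ is a cubic in $r^2$, and its value at
$r=1$ exceeds its value at $r=0$. It follows that $\Lambda$ is the circle of
radius $r_\epsilon$, where $r_\epsilon^2=(2+\sqrt{1+24\epsilon})/3$. Proposition
\ref{prop:tame}(a) applies.

Let $x_s,x_f\neq0$ enclose an angle $\vartheta\in[0,\pi)$. The functional $B$
depends only on the end points, and $F[\gamma]\geqslant\int\sqrt{2K}\,|r'|$. So
$\cM$ consists of the curves that go radially and monotonically from $x_s$ to the
circle, move along the circle in any way, and go radially and monotonically to
$x_f$. Theorem \ref{thm:second} selects the short arc. The whole family $\phi_T$
converges to the corresponding curve, and
\[
  S_T[\psi_T]=-\Es T+h+\frac{r_\epsilon^2\vartheta^2}{2T}+o(T^{-1}).
\]

\subsection{Rotating drifts}\label{sec:rot}

Let $b=(1-r^2)x+x^\perp$, which has an attracting limit cycle, and let
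$0<\epsilon<1/8$. The substitution $\psi(t)=R_t\chi(t)$ turns $S_T$ into the
functional of Section \ref{sec:circle} with terminal point $R_{-T}x_f$, so
minimizers exist. Here $\Es=-2\epsilon$ and
\[
  2K=r^2\big((1-r^2)^2+1-8\epsilon\big).
\]
Thus $U$ is a polynomial with a single, nondegenerate maximum. On the positively
oriented unit circle, $B=2\pi$ and $F=2\pi\sqrt{1-8\epsilon}$. Hence $\kappa>1$,
and by Theorem \ref{thm:super} there is no graph limit for any end points. The
gradient hypothesis of \cite{DLLR} therefore cannot simply be dropped together
with the length hypothesis, however small the noise.

For $b=x^\perp$ we have $\sqrt{2K}=|b|$, and circles about the origin show that
$\kappa=1$. If $x_f=0$, the same substitution gives $\psi_T(t)=(1-t/T)R_tx_s$.
This path is constant when $x_s=0$, and otherwise has length at least $T|x_s|/2$.
So at $\kappa=1$ the lengths may be bounded or unbounded.

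\subsection{Smooth gradient drifts without the length bound}

We show that Assumption \ref{as:tame} cannot be replaced by smoothness. Let
$K\in C^\infty(\R^2)$ have minimum $0$ and tend to $+\infty$ at infinity. The
operator $-2\epsilon^2\Delta+K$ has a lowest eigenvalue $E$ with a strictly
positive eigenfunction $u$ \cite[Sections XIII.12 and XIII.14]{RS}, which is
smooth by elliptic regularity. For $V=-2\epsilon\log u$ and $b=-\nabla V$ we get
\[
  U=\epsilon\Delta V-\tfrac12|\nabla V|^2=-2\epsilon^2\frac{\Delta u}{u}=E-K .
\]
So every such $K$ comes from a smooth gradient drift. Minimizers exist by Lemma
\ref{lem:fixed}, and $B$ depends only on the end points.

\medskip\noindent\emph{No graph limit.} Choose $K$ to vanish exactly on the
compact set
\[
  \Lambda=\{(x,\sin(1/x)):0<x\leqslant1\}\cup(\{0\}\times[-1,1]),
\]
and let $x_s=(1,\sin1)$, $x_f=(0,0)$. Following the graph to $(1/(j\pi),0)$ and
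then the segment to $x_f$ shows that $\inf_\cC F=0$. By Lemma \ref{lem:upper},
$F[\psi_T]\to0$. Suppose that a sequence $\psi_{T_k}$ with $T_k\to\infty$ had a
Fr\'echet limit $\gamma$. If $\gamma$ passed through a point $y\notin\Lambda$, then
for large $k$ the paths would cross a fixed annulus around $y$ on which $K$ is
bounded below by a positive constant. This contradicts $F[\psi_{T_k}]\to0$. So
$\gamma$ would be a continuous path in $\Lambda$ from $x_s$ to $x_f$, and there is
no such path.

\medskip\noindent\emph{A single maximum and unbounded length.} We use a variant of
the classical spiralling gradient flow of Palis and de Melo \cite{PdM}; compare
also \cite[Example 4.13]{CDP}. Let $\chi$ be smooth and nondecreasing, with
$\chi=0$ on $[0,1]$ and $\chi(r)=r$ for $r\geqslant2$. Put
\[
  \zeta=\theta-\frac1r,\qquad G=-\frac1r+2\sin\zeta+\chi(r),\qquad
  f=e^G,\qquad f(0)=0 .
\]
Then $f$ is smooth and flat at $0$. It has no other critical point, since
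$G_\theta=0$ implies $G_r=r^{-2}+\chi'>0$. The function $K=\frac12|\nabla f|^2$
tends to infinity at infinity, and $\Lambda=\{0\}$.

Let $x_f=0$, and choose $x_s$ with $0<f(x_s)<\min_{r\geqslant1}f$. The descending
gradient line of $f$ from $x_s$ stays in the unit disc and tends to $0$.
Parametrized by $\dot x=-\nabla G$, it satisfies
\[
  \dot\zeta=-r^{-4}\big(1+2(1+r^2)\cos\zeta\big).
\]
The right side is negative when $\cos\zeta=1$ and positive when $\cos\zeta=-1$, so
a continuous determination of $\zeta$ stays bounded. Thus $\theta=1/r+O(1)$ tends
to infinity, and the length of the line is at least $\int r\,|\mathrm{d}\theta|=\infty$.

Every $\gamma\in\cC$ satisfies $F[\gamma]=\int|\nabla f(\gamma)||\gamma'|\geqslant f(x_s)$.
This bound is approached by following the gradient line for a long time and then a
segment. Equality would force $\gamma$ to follow the whole gradient line, which is
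impossible for a curve of finite length. Hence $\cM$ is empty, and Theorem
\ref{thm:bounded} shows that $\len(\psi_T)\to\infty$.

\section{Conclusion and discussion}\label{sec:conclusion}

For path potentials that satisfy Assumption \ref{as:tame}, the existence of graph
limits is decided by the circulation ratio, apart from the single value
$\kappa=1$. Below the threshold, the minimizers have bounded length and their
limits minimize the geometric action among the curves through $\Lambda$. Above it,
there is no limit. Some questions are not settled here.

\begin{enumerate}
\item[(i)] At $\kappa=1$, Theorem \ref{thm:bounded} identifies the limit whenever
the lengths are bounded. Section \ref{sec:rot} shows that they need not be, and we
have no criterion for this case.
\item[(ii)] When $\kappa>0$ and $\ls>0$, we only have the two bounds
\eqref{eq:twosided} for the coefficient of $1/T$. We expect that $\Omega$ then
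modifies the metric in which length inside $\Lambda$ is measured.
\item[(iii)] Proposition \ref{prop:small} gives no explicit range of $\epsilon$. In
particular, we do not claim that it covers the value $\epsilon=0.1$ used for the
Maier--Stein model in \cite{DLLR}. The convergence of the numerical method of that
paper is also not addressed.
\end{enumerate}

\appendix

\section{Proof of Proposition \ref{prop:tame}}\label{app:tame}

By the hypothesis at infinity, $\Lambda$ is compact. For small $\delta$, the set
$\{K\leqslant\delta\}$ is compact and lies in any given neighbourhood of
$\Lambda$. We claim that in both cases there are $a,C,D_0>0$ and
$\delta_0\in(0,1]$ with the following properties.
\begin{enumerate}
\item[(P1)] $\Lambda$ has finitely many components $\Lambda_1,\dots,\Lambda_n$.
Any two points of $\Lambda_i$ are joined in $\Lambda_i$ by a curve of length at
most $D_0$.
\item[(P2)] If $K(x)\leqslant\delta\leqslant\delta_0$, then $x$ is joined to
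$\Lambda$ by a curve of length at most $C\delta^a$ on which $K\leqslant C\delta$.
\end{enumerate}

In case (b), (P1) is clear. For (P2), take the segment from $x$ to a nearest point
of $\Lambda$, and $a=\min_i1/m_i$.

In case (a) we use three classical facts; see \cite[Sections 2 and 6]{BM}. A
compact semianalytic set has finitely many components, each of them semianalytic.
For a compact connected subanalytic set there are $C,q>0$ such that any two of its
points $x,y$ are joined within the set by a rectifiable curve of length at most
$C|x-y|^{1/q}$ \cite[Theorem 6.10]{BM}. Near each of its zeros, a real analytic
function $K$ satisfies \L ojasiewicz's inequality $|\nabla K|\geqslant c|K|^\nu$
for some $c>0$ and $\nu\in(0,1)$.

The first two facts give (P1). By compactness, the third holds with fixed $c$ and
$\nu$ on $\{K\leqslant\delta_0\}$ if $\delta_0$ is small. Given $x$ with
$0<K(x)\leqslant\delta_0$, solve
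\[
  \frac{\mathrm{d}y}{\mathrm{d}w}=\frac{\nabla K(y)}{|\nabla K(y)|^2},\qquad
  y(K(x))=x,
\]
for decreasing $w$. Then $K(y(w))=w$, so the solution stays in a compact set and
exists for $0<w\leqslant K(x)$. Its speed is at most $c^{-1}w^{-\nu}$. Hence it has
length at most $K(x)^{1-\nu}/(c(1-\nu))$ and converges to a point of $\Lambda$.
This is (P2) with $a=1-\nu$.

Now decrease $\delta_0$ so that $2C\delta_0^a$ is less than the distance between
any two components, and set
\[
  N_i=\{x:K(x)\leqslant\delta_0,\ \dist(x,\Lambda_i)\leqslant C\delta_0^a\}.
\]
These sets are compact and disjoint, and by (P2) they cover
$\{K\leqslant\delta_0\}$. For $x\in N_i$, the curve in (P2) ends in $\Lambda_i$.
Given $x,y\in N_i\cap\{K\leqslant\delta\}$, join both to $\Lambda_i$ by (P2), and
join the two end points by (P1). The resulting curve has length at most $2C+D_0$,
and its value of $F$ is at most
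$g(\delta):=2C\delta^a\sqrt{2C\delta}$. The series
$\sum g(\delta_j)/\sqrt{\delta_j}$ is geometric, so it converges. \qed

\section{Proof of Proposition \ref{prop:small}}\label{app:small}

Let $z_1,\dots,z_q$ be the zeros of $b$, and put $H_i=\nabla b(z_i)$ and
$\xi=b+\nabla V$. Fix $\eta\in(0,1)$ with $k+\eta<\sqrt{1-\eta}$. By
\eqref{eq:lyap}, $\xi(z_i)=0$ and $|\nabla\xi(z_i)v|\leqslant k|H_iv|$ for all $v$.

As $\epsilon\to0$, $U$ converges to $-\frac12|b|^2$ in $C^2_{\mathrm{loc}}$, and
the Hessian of the limit at $z_i$ is $-H_i^{\mathrm T}H_i$. So there is $r>0$ with
the following properties. The closed balls of radius $2r$ about the $z_i$ are
disjoint. For all small $\epsilon$, all $x$ in the closed ball $\mathcal B_i$ of
radius $r$ about $z_i$, and all $v$,
\begin{equation}\label{eq:local}
  -v\cdot\nabla^2U(x)v\geqslant(1-\eta)|H_iv|^2,\qquad
  |\nabla\xi(x)v|\leqslant(k+\eta)|H_iv| .
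\end{equation}
By the implicit function theorem, $U$ has a critical point $z_i^\epsilon$ that
tends to $z_i$ as $\epsilon\to0$. By \eqref{eq:local}, it is the unique maximum
point of $U$ in $\mathcal B_i$, and it is nondegenerate. Also
$U(z_i^\epsilon)\to0$.

Outside the balls $\mathcal B_i$, $|b|$ is bounded below by a positive constant.
There, $|\nabla\cdot b|\leqslant C|b|^2$, and so $U=-\frac12(1+O(\epsilon))|b|^2$
uniformly. Hence, for small $\epsilon$, the supremum $\Es=\max_iU(z_i^\epsilon)$ is
attained and tends to $0$, $\Lambda\subset\{z_1^\epsilon,\dots,z_q^\epsilon\}$, and
$\limsup_{|x|\to\infty}U<\Es$. Proposition \ref{prop:tame}(b) gives Assumption
\ref{as:tame}. Moreover, for small $\epsilon$,
\begin{equation}\label{eq:Klower}
  2K\geqslant(1-\eta)|H_i(x-z_i^\epsilon)|^2\ \text{ in }\mathcal B_i,\qquad
  2K\geqslant(1-\eta)|b|^2\ \text{ outside }\textstyle\bigcup_i\mathcal B_i .
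\end{equation}

Let $\chi_i$ be a fixed smooth function that equals $1$ on $\mathcal B_i$ and is
supported in the ball of radius $2r$ about $z_i$. Put
\[
  u(x)=V(x)-\sum_i\chi_i(x)\,\xi(z_i^\epsilon)\cdot(x-z_i).
\]
In $\mathcal B_i$ we have $b+\nabla u=\xi(x)-\xi(z_i^\epsilon)$, which has norm at
most $(k+\eta)|H_i(x-z_i^\epsilon)|$ by \eqref{eq:local}. Outside the balls, since
$\xi(z_i^\epsilon)\to0$ and $|b|$ is bounded below, we have
$|b+\nabla u|\leqslant(k+\eta)|b|$ for small $\epsilon$. By \eqref{eq:Klower} and
\eqref{eq:gauge},
\[
  \kappa\leqslant\frac{k+\eta}{\sqrt{1-\eta}}<1 .
\]
This completes the proof. \qed

\end{document}
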